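\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of dynamical BEC formation]{Trapped bosons, Kirchhoff's formula and a short proof of dynamical BEC formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hartree equation for trapped bosons, coupled with strength $\eta$ to a half-wave equation for a coherent photon field. T.~Chen and A.~Mezher proved that the modal amplitudes follow a nonlinear resonance cascade up to times of order $\eta^{-2}\log(1/\eta)$, and that the cascade produces a Bose-Einstein condensate (BEC). We give a short and elementary proof of these results. The main observation is that, by Kirchhoff's formula, the memory kernel generated by the field is integrable in time, uniformly in space. This one estimate replaces the limiting absorption principle and the weighted decay estimates of the original proof. It also shows that the cascade coefficients are uniformly bounded, and it makes the weighted hypotheses on the coupling kernel unnecessary.
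\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the long-time dynamics of confined bosons that interact weakly with coherent radiation. In the mean field description, for which we refer to N.~Leopold and P.~Pickl \cite{LP}, the boson wave function $\phi_t$ and the field $u_t$ satisfy
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
i\partial_t\phi_t&=\big(-\Delta+V+\eta^2\,v*|\phi_t|^2+\eta\,w*(u_t+\overline{u_t})\big)\phi_t,\\
i\partial_tu_t&=|\nabla|u_t+\eta\,w*|\phi_t|^2
\end{aligned}
\right.
\end{equation}
on $\R^3$. Here $V$ is the trap, $v$ and $w$ are interaction kernels, and $\eta>0$ is small. Chen and Mezher \cite[Theorems 1.2 and 1.4]{CM} identified the limit of \eqref{eq:system} as $\eta\to0$ on the time scale $T=\eta^2t$, and showed that it carries all of the mass into the ground state. Our purpose is to prove both theorems in full by a much shorter argument.

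\subsection{The resonance cascade}

Let $E_0<E_1<\cdots$ be the eigenvalues of $\cH_0=-\Delta+V$, with a real orthonormal eigenbasis $\{\chi_k\}_{k\ge0}$. The modal amplitudes in microscopic and macroscopic time are
\[
A_k(t):=e^{itE_k}\langle\chi_k,\phi_t\rangle,\qquad F^\eta_k(T):=A_k(T/\eta^2).
\]
The limiting equation is
\begin{equation}\label{eq:cascade}
\partial_TF_k=M[F]_k:=\sum_{k'\ge0}M_{k,k'}|F_{k'}|^2F_k,\qquad F_k(0)=\langle\chi_k,\phi_0\rangle.
\end{equation}
We recall its coefficients from \cite[Section 2.3]{CM}. Write $g_{k,k'}:=w*(\chi_k\chi_{k'})$. For a quadruple $n=(k,k';j,j')$, let $\Omega_n:=E_j-E_{j'}$, and define real numbers $\Lambda_n^{Har}$, $\Lambda_n^{LS}$, $\Gamma_n$ by
\begin{align}
\Lambda^{Har}_n&:=\langle\chi_k\chi_{k'},v*(\chi_j\chi_{j'})\rangle,\notag\\
\Lambda_n^{LS}+i\Gamma_n&:=\lim_{\varepsilon\downarrow0}\Big\langle g_{k,k'},\Big(\frac1{|\nabla|-\Omega_n-i\varepsilon}+\frac1{|\nabla|+\Omega_n+i\varepsilon}\Big)g_{j,j'}\Big\rangle.\label{eq:resolvent}
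\end{align}
These are the Hartree, Lamb shift and Fermi Golden Rule terms. Then
\begin{equation}\label{eq:M}
\begin{aligned}
M_n&:=-i(\Lambda_n^{Har}-\Lambda_n^{LS})-\Gamma_n,\\
M_{k,k'}&:=M_{k,k';k,k'}+M_{k,k;k',k'}-\delta_{k,k'}M_{k,k;k,k}.
\end{aligned}
\end{equation}
With the unitary Fourier transform, the transition rates are
\begin{equation}\label{eq:FGR}
\Gamma^{FGR}_{k,k'}=\Gamma^{FGR}_{k',k}:=\pi\int_{|\xi|=|E_k-E_{k'}|}|\widehat g_{k,k'}(\xi)|^2\,dS(\xi).
\end{equation}

\subsection{Integrable memory in place of resolvent bounds}

When the field is eliminated from \eqref{eq:system}, the density at time $t-\tau$ acts on $\phi_t$ through the kernel $K_\tau=-2\sin(\tau|\nabla|)(w*w)$. The dispersive bound $\|K_\tau\|_{L^\infty}\le C/(1+\tau)$ just fails to be integrable. In \cite{CM}, the memory term is treated by extracting the singular resolvents in \eqref{eq:resolvent}. This calls for a limiting absorption principle, weighted decay estimates for the propagator composed with a resolvent, and a separate analysis at frequency zero; see \cite[Sections 5, 6 and Appendix A]{CM}.

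We instead integrate in time \emph{before} taking the supremum in space. Kirchhoff's formula bounds $|K_\tau(x)|$, for $\tau\ge1$, by $\tau^{-1}$ times the integral of a fixed $L^1$ function over the sphere of radius $\tau$ about $x$. These spheres are disjoint, and therefore
\begin{equation}\label{eq:key}
\sup_{x\in\R^3}\int_t^\infty|K_\tau(x)|\,d\tau\le\frac{C}{1+t}.
\end{equation}
Since $\|\chi_k\chi_{k'}\|_{L^1}\le1$, all matrix elements of $K_\tau$ obey the same bound. This has two consequences. First, the coefficients $M_n$ are absolutely convergent integrals, bounded uniformly in $n$, so \eqref{eq:cascade} is an ODE with a locally Lipschitz vector field on $\ell^2$. Second, the time delay can be removed from the amplitudes by taking absolute values, at every frequency $\Omega_n$ alike. Neither weighted spaces nor the conservation of energy are needed.

\subsection{Main results}

We work under the following hypotheses.

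\begin{assumption}\label{asm}
The functions $V,v,w$ are real-valued and satisfy:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Confinement.} $V$ is smooth, and $V(x)\ge c_0|x|^{1+\beta}-C_0$ with $c_0,C_0,\beta>0$.
\item[\textbf{(H2)}] \textbf{Spectrum.} The $E_k$ are rationally independent. There are $c_D,\kappa>0$ such that $\Delta_n:=E_k-E_{k'}-E_j+E_{j'}$ obeys
\[
|\Delta_n|\ge c_D(1+N)^{-\kappa}\quad\text{whenever }\Delta_n\neq0\text{ and }k,k',j,j'\le N.
\]
No $\widehat{\chi_k\chi_{k'}}$ is identically zero on a sphere $|\xi|=r>0$.
\item[\textbf{(H3)}] \textbf{Interactions.} $v\in W^{1,\infty}$ and $w\in W^{3,1}$ are even, and $\widehat w$ has no zeros.
\end{itemize}
\end{assumption}

All of these are assumed in \cite{CM}. That paper also requires $\langle x\rangle^sw$ and $\langle x\rangle^s|\nabla|^{-1/2}w$ to lie in $L^2$ for some $s>\frac12$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. We do not.

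Let $Y^1$ be the form domain of $\cH_0$, with
\[
\|f\|_{Y^1}^2=\|\nabla f\|_{L^2}^2+\int(V+C_0+1)|f|^2\,dx=\sum_k(E_k+C_0+1)|\langle\chi_k,f\rangle|^2,
\]
and set
\[
\theta:=\frac{2(1+\beta)}{3(3+\beta)},\qquad a:=\frac{\theta}{8+2\kappa}.
\]
Constants $C$ may depend on the data in Assumption \ref{asm} and on $\phi_0,u_0$. They never depend on $\eta$, on time, or on mode indices.

\begin{theorem}[Weak-coupling limit]\label{thm:limit}
Let Assumption \ref{asm} hold, and let $\phi_0\in Y^1$, $\|\phi_0\|_{L^2}=1$, $u_0\in W^{3,1}$.
\begin{enumerate}
\item The limits \eqref{eq:resolvent} exist, $M_*:=\sup_{k,k'}|M_{k,k'}|$ is finite, and
\begin{equation}\label{eq:ReM}
\Re M_{k,k'}=\sgn(k'-k)\,\Gamma^{FGR}_{k,k'},\qquad \Gamma^{FGR}_{k,k'}>0\ \text{ for }k\ne k'.
\end{equation}
\item Equation \eqref{eq:cascade} has a unique solution $F\in C([0,\infty);\ell^2)$, and $\|F(T)\|_{\ell^2}=1$ for all $T\ge0$.
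\item Let $C_L:=3M_*$. For $0<\eta\le e^{-1}$ and $0\le T\le|\log\eta|^2$,
\begin{equation}\label{eq:rate}
\|F^\eta(T)-F(T)\|_{\ell^2}\le C\,\eta^a\,|\log\eta|^6\,e^{C_LT}.
\end{equation}
In particular, if $T_\eta=c\log\langle1/\eta\rangle$ with $0<c<a/C_L$, then
\begin{equation}\label{eq:logtime}
\lim_{\eta\to0}\ \sup_{0\le T\le T_\eta}\|F^\eta(T)-F(T)\|_{\ell^2}=0,
\end{equation}
and $F^\eta\to F$ in $C([0,T_0];\ell^2)$ for every $T_0>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dynamical condensation]\label{thm:BEC}
Suppose in addition that $F_0(0)\ne0$.
\begin{enumerate}
\item For $K\ge1$, let $\alpha_K:=\sum_{k\le K}|F_k(0)|^2$ and $\widetilde\Gamma_K:=\min_{1\le k\le K}\Gamma^{FGR}_{0,k}$. Then
\begin{equation}\label{eq:logistic}
|F_0(T)|^2\ge\frac{\alpha_K}{1+\frac{\alpha_K-|F_0(0)|^2}{|F_0(0)|^2}\,e^{-2\alpha_K\widetilde\Gamma_KT}}.
\end{equation}
If $F_k(0)=0$ for all $k>K$, this holds with $\alpha_K=1$.
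\item As $T\to\infty$, we have $|F_0(T)|^2\to1$ and $\sum_{k\ge1}|F_k(T)|^2\to0$. Moreover,
\[
\partial_T\sum_kE_k|F_k(T)|^2\le0,\qquad\lim_{T\to\infty}\sum_kE_k|F_k(T)|^2=E_0.
\]
\item With $T_\eta$ as in \eqref{eq:logtime}, the solution of \eqref{eq:system} approaches the ground state ray:
\[
\lim_{\eta\to0}|\langle\chi_0,\phi_{T_\eta/\eta^2}\rangle|=1,\qquad
\lim_{\eta\to0}\sum_{k\ge1}|\langle\chi_k,\phi_{T_\eta/\eta^2}\rangle|^2=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof allows $C_L$ to be any positive constant for which $\|M[F^\eta]-M[F]\|_{\ell^2}\le C_L\|F^\eta-F\|_{\ell^2}$ along the two solutions. The time interval in \cite{CM} corresponds to $c=\mu/C_L$, with such a $C_L$ and with $\mu<\theta/(24+16\kappa)<a$. It is therefore covered by \eqref{eq:logtime}.
\end{remark}

\begin{remark}
The factor $\pi$ in \eqref{eq:FGR} is forced by the definition \eqref{eq:resolvent}. It is not displayed in the $\delta$-function formulas for the rates in \cite{CM}.
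\end{remark}

\subsection{Related work}

\subsubsection{The original proof}
Apart from the weaker hypotheses, the finiteness of $M_*$, and the explicit forms of \eqref{eq:rate} and \eqref{eq:logistic}, both theorems are due to Chen and Mezher \cite{CM}. Theirs is the only earlier proof we know of; their sequel \cite{CM2} takes the theorems as input. We keep their outline of truncating to finitely many modes, integrating the non-resonant terms by parts, and concluding by a stability estimate. We also use their observation that the tail masses of the cascade decrease. No result of \cite{CM} is assumed.

\subsubsection{Markov limits and averaging}
The use of integrable reservoir correlations to remove memory in a weak-coupling limit goes back to Davies \cite{Davies}, in a linear setting. Estimating the time integral of the vector field minus its average, along the true solution, is the method of Krylov and Bogolyubov. See Huang, Kuksin and Maiocchi \cite{HKM} for a version for PDEs.

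\subsubsection{Radiation damping}
Kirchhoff's formula is a standard tool for particles coupled to waves. Komech, Spohn and Kunze \cite{KSK} use retarded potentials to prove relaxation for a confined classical particle. An integrable memory kernel appears, for a different Schr\"odinger-wave system and a different limit, in \cite[Appendix B]{GR}. Nonlinear rate equations for mode occupations occur in semiclassical radiation theory \cite{CJ}, and in the work of Soffer and Weinstein \cite{SW} on ground state selection.

\subsection{Organization of the paper}

In Section \ref{sec:mf}, we eliminate the field and identify the coefficients. Section \ref{sec:BEC} treats the cascade. Section \ref{sec:conv} reduces the convergence to one remainder bound, which is proved in Section \ref{sec:rem}. The wave estimate behind \eqref{eq:key} is proved in Appendix \ref{app}.

\section{The mean field equations and their memory kernel}\label{sec:mf}

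\subsection{Well-posedness and a priori bounds}

Since $w,u_0\in W^{3,1}$, their Fourier transforms are $O(\langle\xi\rangle^{-3})$, so $w,u_0\in H^1$. On bounded subsets of $L^2\times L^2$, the real potential
\[
W:=\eta^2\,v*|\phi|^2+2\eta\,w*\Re u\in W^{1,\infty}
\]
and the source $w*|\phi|^2\in H^1$ are thus Lipschitz functions of $(\phi,u)$, by Young's inequality. Functions in $W^{1,\infty}$ are bounded multipliers on $L^2$ and on $Y^1$. Hence Picard iteration gives a local mild solution of \eqref{eq:system} in $Y^1\times H^{1/2}$, which is unique even in $L^2\times L^2$.

The curve $e^{it\cH_0}\phi_t$ is $C^1$ in $Y^1$, with derivative $-ie^{it\cH_0}W_t\phi_t$. As $W_t$ is real and $e^{it\cH_0}$ is unitary on $L^2$ and on $Y^1$, we get $\|\phi_t\|_{L^2}=1$ and
\[
\big|\partial_t\|\phi_t\|_{Y^1}^2\big|=2\big|\Im\langle\nabla\phi_t,\phi_t\nabla W_t\rangle\big|\le2\|\nabla W_t\|_{L^\infty}\|\phi_t\|_{Y^1}.
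\]
Therefore,
\begin{equation}\label{eq:apriori}
\|\partial_tA(t)\|_{\ell^2}\le\|W_t\|_{L^\infty},\qquad
\|\phi_t\|_{Y^1}\le\|\phi_0\|_{Y^1}+\int_0^t\|\nabla W_s\|_{L^\infty}\,ds.
\end{equation}
By mass conservation and Duhamel's formula, $\|u_t\|_{H^{1/2}}$ grows at most linearly, and then so does $\|W_t\|_{W^{1,\infty}}$. By \eqref{eq:apriori}, the solution is global.

\subsection{Elimination of the field}

We insert
\[
u_t=e^{-it|\nabla|}u_0-i\eta\int_0^te^{-i\tau|\nabla|}\big(w*|\phi_{t-\tau}|^2\big)\,d\tau
\]
into $W_t$, and obtain
\begin{equation}\label{eq:W}
W_t=\eta\,b_t+\eta^2\,\cK[|\phi|^2]_t,\qquad
\cK[\rho]_t:=v*\rho_t+\int_0^tK_\tau*\rho_{t-\tau}\,d\tau,
\end{equation}
where
\[
b_t:=2\Re e^{-it|\nabla|}(w*u_0),\qquad K_\tau:=2\Im e^{-i\tau|\nabla|}(w*w)=-2\sin(\tau|\nabla|)(w*w).
\]
Both $w*u_0$ and $w*w$ belong to $W^{6,1}$. Lemma \ref{lem:wave}, applied to these functions and their gradients, gives \eqref{eq:key} as well as $\|b_t\|_{W^{1,\infty}}+\|K_t\|_{W^{1,\infty}}\le C/(1+t)$. In particular,
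\begin{equation}\label{eq:crude}
\|b_t\|_{W^{1,\infty}}\le\frac C{1+t},\qquad
\|\cK[\rho]_t\|_{W^{1,\infty}}\le C\log(2+t)\sup_{0\le s\le t}\|\rho_s\|_{L^1}.
\end{equation}

\subsection{Lamb shift and Fermi Golden Rule as time integrals}

For $n=(k,k';j,j')$, define a real measure on $[0,\infty)$ by
\[
\nu_n(d\tau):=\Lambda_n^{Har}\,\delta_0(d\tau)+\langle\chi_k\chi_{k'},K_\tau*(\chi_j\chi_{j'})\rangle\,d\tau.
\]

\begin{lemma}[Uniform bound on the memory]\label{lem:memory}
For all $n$ and all $t\ge0$,
\begin{equation}\label{eq:nu}
|\nu_n|([t,\infty))\le\frac C{1+t},\qquad M_n=-i\int e^{i\tau\Omega_n}\,\nu_n(d\tau).
\end{equation}
Moreover, part (1) of Theorem \ref{thm:limit} holds.
\end{lemma}

\begin{proof}
Recall that $\|\chi_k\chi_{k'}\|_{L^1}\le1$. Thus the atom of $|\nu_n|$ has mass at most $\|v\|_{L^\infty}$. By \eqref{eq:key}, the rest of $|\nu_n|$ gives $[t,\infty)$ a mass of at most
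\[
\iint|\chi_k\chi_{k'}|(x)\,|\chi_j\chi_{j'}|(y)\int_t^\infty|K_\tau(x-y)|\,d\tau\,dx\,dy\le\frac C{1+t}.
\]
Since $w$ is real and even, the density of $\nu_n$ equals $-2\langle g_{k,k'},\sin(\tau|\nabla|)g_{j,j'}\rangle$. We apply the identity
\[
\frac1{r-\Omega-i\varepsilon}+\frac1{r+\Omega+i\varepsilon}=2\int_0^\infty e^{(i\Omega-\varepsilon)\tau}\sin(\tau r)\,d\tau
\]
with $r=|\nabla|$. By dominated convergence, the limit \eqref{eq:resolvent} exists, and
\[
\Lambda_n^{LS}+i\Gamma_n=-\int_{(0,\infty)}e^{i\tau\Omega_n}\,\nu_n(d\tau).
\]
This proves \eqref{eq:nu}, and hence $M_*<\infty$. It also shows that $\Gamma_n=0$ if $j=j'$, so that $\Re M_{k,k'}=-\Gamma_{k,k';k,k'}$.

Now let $n=(k,k';k,k')$. Put $\sigma(r):=\int_{|\xi|=r}|\widehat g_{k,k'}|^2\,dS$ for $r>0$, and $\sigma(r):=0$ for $r\le0$. The function $\widehat g_{k,k'}=(2\pi)^{3/2}\,\widehat w\,\widehat{\chi_k\chi_{k'}}$ is continuous and $O(\langle\xi\rangle^{-3})$, so $\sigma$ is bounded and continuous. The imaginary part of \eqref{eq:resolvent} is a difference of Poisson integrals:
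\[
\Gamma_n=\lim_{\varepsilon\downarrow0}\int_\R\Big(\frac{\varepsilon}{(r-\Omega_n)^2+\varepsilon^2}-\frac{\varepsilon}{(r+\Omega_n)^2+\varepsilon^2}\Big)\sigma(r)\,dr
=\pi\sigma(\Omega_n)-\pi\sigma(-\Omega_n).
\]
The right side equals $\sgn(k-k')\Gamma^{FGR}_{k,k'}$. Finally, (H2) and (H3) give $\sigma(r)>0$ for $r>0$. This proves \eqref{eq:ReM}.
\end{proof}

\section{The cascade equation and proof of BEC}\label{sec:BEC}

\begin{proof}[Proof of Theorem \ref{thm:limit}(2)]
We have $\sum_k\big||F_k|^2-|G_k|^2\big|\le(\|F\|_{\ell^2}+\|G\|_{\ell^2})\|F-G\|_{\ell^2}$, and therefore
\begin{equation}\label{eq:Lip}
\|M[F]-M[G]\|_{\ell^2}\le3M_*R^2\,\|F-G\|_{\ell^2}\qquad\text{if }\|F\|_{\ell^2},\|G\|_{\ell^2}\le R.
\end{equation}
So \eqref{eq:cascade} has a unique local solution, which is $C^1$ in $\ell^2$. Let $p_k:=|F_k|^2$, and let $m_K:=\sum_{k>K}p_k$ for $K\ge-1$. By \eqref{eq:ReM},
\[
\partial_Tp_k=2\sum_{k'}\sgn(k'-k)\,\Gamma^{FGR}_{k,k'}\,p_kp_{k'}.
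\]
We sum over $k>K$. The double sum converges absolutely because $\Gamma^{FGR}_{k,k'}\le M_*$, and the terms with $k'>K$ cancel by antisymmetry. Hence
\begin{equation}\label{eq:tails}
\partial_Tm_K=-2\sum_{0\le k'\le K<k}\Gamma^{FGR}_{k,k'}\,p_kp_{k'}\le0.
\end{equation}
For $K=-1$ the sum is empty. Thus $\|F(T)\|_{\ell^2}=1$, and the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BEC}(1) and (2)]
By \eqref{eq:tails}, $p_0=1-m_0$ is nondecreasing, hence positive, and $p_0+\dots+p_K\ge\alpha_K$ at all times. Therefore,
\[
\partial_Tp_0\ge2\widetilde\Gamma_K\,p_0\,(p_1+\dots+p_K)\ge2\widetilde\Gamma_K\,p_0\,(\alpha_K-p_0).
\]
In terms of $y:=\alpha_K/p_0-1$, this reads $\partial_Ty\le-2\alpha_K\widetilde\Gamma_Ky$, which gives \eqref{eq:logistic}. As $\widetilde\Gamma_K>0$, we obtain $\lim_{T\to\infty}p_0\ge\alpha_K$ for every $K$. Since $\alpha_K\to1$, it follows that $p_0\to1$ and $m_0\to0$.

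For the energy, we write
\[
\sum_kE_kp_k(T)=E_0+\sum_{K\ge0}(E_{K+1}-E_K)\,m_K(T).
\]
This is finite at $T=0$ because $\phi_0\in Y^1$. By \eqref{eq:tails}, we have $0\le m_K(T)\le m_K(0)$ and $|\partial_Tm_K(T)|\le2M_*m_K(0)$. We may thus differentiate, and let $T\to\infty$, term by term. Both claims follow from $\partial_Tm_K\le0$ and $m_K\le m_0\to0$.
\end{proof}

\section{Convergence to the effective cascade}\label{sec:conv}

From now on, $0<\eta\le e^{-1}$, and
\[
q:=|\log\eta|\ge1,\qquad t_*:=q^2/\eta^2,
\]
so that $\log(2+t_*)\le Cq$. The failure of $F^\eta$ to solve the cascade equation is measured by
\[
\cR^\eta(T):=F^\eta(T)-F^\eta(0)-\int_0^TM[F^\eta(S)]\,dS.
\]

\begin{proposition}[Remainder bound]\label{prop:rem}
For $0\le T\le q^2$, we have $\|\cR^\eta(T)\|_{\ell^2}\le Cq^6\eta^a$.
\end{proposition}

We first use the proposition to finish the proofs of the theorems.

\begin{proof}[Proof of Theorem \ref{thm:limit}(3) and Theorem \ref{thm:BEC}(3)]
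The curves $F^\eta$ and $F$ lie on the unit sphere of $\ell^2$ and agree at $T=0$. By \eqref{eq:Lip} and Proposition \ref{prop:rem},
\[
\|F^\eta(T)-F(T)\|_{\ell^2}\le Cq^6\eta^a+C_L\int_0^T\|F^\eta(S)-F(S)\|_{\ell^2}\,dS
\]
for $T\le q^2$. Gronwall's inequality gives \eqref{eq:rate}. For small $\eta$ we have $T_\eta\le q^2$, and the error on $[0,T_\eta]$ is $O(q^6\eta^{a-cC_L})$. This proves \eqref{eq:logtime}.

If $F_0(0)\ne0$, then Theorem \ref{thm:BEC}(2) yields
\[
|\langle\chi_0,\phi_{T_\eta/\eta^2}\rangle|=|F_0^\eta(T_\eta)|=|F_0(T_\eta)|+o(1)\longrightarrow1.
\]
The mass of the excited modes tends to zero because the total mass is $1$.
\end{proof}

Let $P_N$ denote the projection onto the modes $0,\dots,N$, both in $L^2$ and in $\ell^2$. The proof of the proposition uses the following a priori bounds.

\begin{lemma}[Slow variation and spectral tightness]\label{lem:tight}
For all $N\ge1$,
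\[
\int_0^{t_*}\|\partial_tA\|_{\ell^2}\,dt\le Cq^3,\qquad
\epsilon_N:=\sup_{0\le t\le t_*}\|(1-P_N)\phi_t\|_{L^2}\le Cq^3N^{-\theta/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:crude}, $\int_0^{t_*}\|W_t\|_{W^{1,\infty}}\,dt\le C(\eta q+\eta^2t_*q)\le Cq^3$. Hence \eqref{eq:apriori} gives the first claim, and also $\|\phi_t\|_{Y^1}\le Cq^3$ for $t\le t_*$. Thus $\epsilon_N\le Cq^3e_N^{-1/2}$, where $e_N:=E_N+C_0+1\ge1$.

It remains to show that $N\le Ce_N^{1/\theta}$, which we do by Neumann bracketing. Let $Q=[-R,R]^3$ with $c_0R^{1+\beta}=e_N$. Outside $Q$ we have $V\ge E_N+1$. So, as forms on $L^2(Q)\oplus L^2(Q^c)$,
\[
\cH_0\ge(-\Delta_Q^{\rm Neu}-C_0)\oplus(E_N+1).
\]
By the min-max principle, at least $N+1$ of the Neumann eigenvalues $\pi^2|m|^2/(2R)^2$, $m\in\N_0^3$, lie below $e_N$. Therefore $N+1\le(1+R\sqrt{e_N})^3\le Ce_N^{1/\theta}$.
\end{proof}

\section{Bound on the remainder}\label{sec:rem}

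\begin{proof}[Proof of Proposition \ref{prop:rem}]
Let $t=T/\eta^2\le t_*$, let $N\ge1$, and write $\phi^<:=P_N\phi$.

\smallskip
\noindent\emph{Step 1: Truncation.}
We start from
\[
A_k(t)-A_k(0)=-i\int_0^te^{isE_k}\langle\chi_k,W_s\phi_s\rangle\,ds.
\]
For $s\le t_*$ we have $\big\||\phi_s|^2-|\phi^<_s|^2\big\|_{L^1}\le2\epsilon_N$. So \eqref{eq:W} and \eqref{eq:crude} give
\[
\big\|W_s\phi_s-\eta^2\,\cK[|\phi^<|^2]_s\,\phi_s^<\big\|_{L^2}\le\frac{C\eta}{1+s}+C\eta^2q\,\epsilon_N.
\]
We make this replacement and expand $\phi_s^<=\sum_{j\le N}A_j(s)e^{-isE_j}\chi_j$. For $k\le N$, the result is
\begin{equation}\label{eq:step1}
A_k(t)-A_k(0)=\eta^2\sum_{k',j,j'\le N}I_{k,k';j,j'}+r_k,\qquad\|r\|_{\ell^2}\le C(\eta q+q^3\epsilon_N),
\end{equation}
where
\[
I_n:=-i\int_0^te^{is\Delta_n}A_{k'}(s)\int e^{i\tau\Omega_n}B(s-\tau)\,\nu_n(d\tau)\,ds.
\]
Here $B(s):=A_j(s)\overline{A_{j'}(s)}$ for $s\ge0$, and $B(s):=0$ for $s<0$.

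\smallskip
\noindent\emph{Step 2: Removal of the memory.}
We have $|B|\le1$, and $\int_0^t|\partial_sB|\,ds\le Cq^3$ by Lemma \ref{lem:tight}. Treating $s<\tau$ and $s\ge\tau$ separately, we find
\[
\int_0^t|B(s-\tau)-B(s)|\,ds\le\min(\tau,t)\Big(1+\int_0^t|\partial_sB|\,ds\Big)\le Cq^3\min(\tau,t).
\]
By the tail bound in \eqref{eq:nu},
\[
\int\min(\tau,t)\,|\nu_n|(d\tau)=\int_0^t|\nu_n|([s,\infty))\,ds\le C\log(1+t)\le Cq.
\]
Replacing $B(s-\tau)$ by $B(s)$ therefore changes $I_n$ by at most $Cq^4$. The formula for $M_n$ in \eqref{eq:nu} then gives
\begin{equation}\label{eq:step2}
\Big|I_n-M_n\int_0^te^{is\Delta_n}A_{k'}A_j\overline{A_{j'}}\,ds\Big|\le Cq^4.
\end{equation}

\smallskip
\noindent\emph{Step 3: Averaging.}
If $\Delta_n\ne0$, we integrate by parts once. By Lemma \ref{lem:tight} and (H2),
\[
\Big|\int_0^te^{is\Delta_n}A_{k'}A_j\overline{A_{j'}}\,ds\Big|\le\frac1{|\Delta_n|}\Big(2+3\int_0^t\|\partial_sA\|_{\ell^2}\,ds\Big)\le Cq^3N^\kappa.
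\]
Since $|M_n|\le C$, it follows from \eqref{eq:step2} that $|I_n|\le Cq^4N^\kappa$ in this case.

By rational independence, $\Delta_n=0$ holds exactly when $(j,j')=(k,k')$, or when $k=k'$ and $j=j'$. These two families share only the quadruple $(k,k;k,k)$. So, by \eqref{eq:M},
\[
\sum_{k',j,j'\le N,\ \Delta_n=0}M_n\,A_{k'}A_j\overline{A_{j'}}=M[P_NA]_k\qquad(k\le N).
\]
Also, $M[P_NA]_k=0$ for $k>N$. Adding the errors of the $(N+1)^4$ quadruples in \eqref{eq:step1}, we arrive at
\[
\Big\|P_NA(t)-P_NA(0)-\eta^2\int_0^tM[P_NA]\,ds\Big\|_{\ell^2}\le C\big(\eta q+q^3\epsilon_N+\eta^2q^4N^{4+\kappa}\big).
\]

\smallskip
\noindent\emph{Step 4: Choice of $N$.}
By \eqref{eq:Lip}, the vector on the left differs from $\cR^\eta(T)$ by at most $(2+3M_*q^2)\epsilon_N$ in $\ell^2$. Lemma \ref{lem:tight} now gives
\[
\|\cR^\eta(T)\|_{\ell^2}\le Cq^6\big(\eta+N^{-\theta/2}+\eta^2N^{4+\kappa}\big).
\]
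For $N=\lceil\eta^{-1/(4+\kappa)}\rceil$, the bracket is at most $C(\eta+\eta^a)\le C\eta^a$.
\end{proof}

\appendix

\section{Decay estimates from Kirchhoff's formula}\label{app}

Kirchhoff's formula \cite[Section 2.4.1]{Evans} states that every smooth solution of $\partial_\tau^2z=\Delta z$ on $[0,\infty)\times\R^3$, with $z|_{\tau=0}=f$ and $\partial_\tau z|_{\tau=0}=f_1$, satisfies
\begin{equation}\label{eq:Kirchhoff}
z_\tau(x)=\frac1{4\pi\tau^2}\int_{|y|=\tau}\big(f(x+y)+y\cdot\nabla f(x+y)+\tau f_1(x+y)\big)\,dS(y).
\end{equation}
The next lemma derives from it both the classical dispersive estimate and the integrated bound used in \eqref{eq:key}.

\begin{lemma}[Pointwise and integrated decay]\label{lem:wave}
Let $f\in W^{4,1}(\R^3)$ and $z_t:=e^{-it|\nabla|}f$. Then, for all $t\ge0$ and $x\in\R^3$,
\[
|z_t(x)|+\int_t^\infty|z_\tau(x)|\,d\tau\le\frac{C}{1+t}\,\|f\|_{W^{4,1}}.
\]
\end{lemma}

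\begin{proof}
Since $|\widehat f(\xi)|\le C\langle\xi\rangle^{-4}\|f\|_{W^{4,1}}$, the function $z$ is continuous and bounded by $C\|f\|_{W^{4,1}}$. It therefore suffices to consider $t\ge1$ and, by density and Fatou's lemma, Schwartz functions $f$.

The vector-valued function $\Phi:=(f,\nabla f,|\nabla|f)$ is then smooth and vanishes at infinity. From
\[
|\nabla|h=\frac1{2\sqrt\pi}\int_0^\infty(h-e^{r\Delta}h)\,\frac{dr}{r^{3/2}},\qquad
\|h-e^{r\Delta}h\|_{L^1}\le\min\big(2\|h\|_{L^1},\,r\|\Delta h\|_{L^1}\big),
\]
we get $\||\nabla|h\|_{L^1}\le C\|h\|_{W^{2,1}}$ for Schwartz functions $h$. Hence
\[
\|\Phi\|_{L^1}+\|\nabla\Phi\|_{L^1}\le C\|f\|_{W^{3,1}}.
\]

Now $z$ solves the wave equation with $f_1=-i|\nabla|f$. For $\tau\ge1$, formula \eqref{eq:Kirchhoff} gives
\begin{equation}\label{eq:sphere}
|z_\tau(x)|\le\frac1\tau\int_{|y|=\tau}|\Phi(x+y)|\,dS(y).
\end{equation}
Integrating over $\tau\ge t$, we obtain $\int_t^\infty|z_\tau(x)|\,d\tau\le\|\Phi\|_{L^1}/t$.

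For the pointwise bound, note that for every $\omega\in S^2$,
\[
t^2|\Phi(x+t\omega)|\le\int_t^\infty|\nabla\Phi(x+r\omega)|\,r^2\,dr.
\]
Integrating over $\omega$ and using \eqref{eq:sphere}, we conclude that $|z_t(x)|\le\|\nabla\Phi\|_{L^1}/t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM}
T.~Chen and A.~Mezher.
Trapped bosons in mean field QED, nonlinear resonance cascades and dynamical BEC formation.
arXiv:2604.11756, 2026.

\bibitem{CM2}
T.~Chen and A.~Mezher.
Dynamical BEC formation and vanishing entropy for trapped bosons in non-relativistic QED via nonlinear resonance cascades.
arXiv:2610.17923, 2026.

\bibitem{CJ}
M.~D. Crisp and E.~T. Jaynes.
Radiative effects in semiclassical theory.
\emph{Phys. Rev.}, 179:1253--1261, 1969.

\bibitem{Davies}
E.~B. Davies.
Markovian master equations.
\emph{Comm. Math. Phys.}, 39:91--110, 1974.

\bibitem{Evans}
L.~C. Evans.
\emph{Partial Differential Equations}, second edition.
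American Mathematical Society, 2010.

\bibitem{GR}
T.~Goudon and S.~Rota Nodari.
Plane wave stability analysis of Hartree and quantum dissipative systems.
arXiv:2301.08614, 2023.

\bibitem{HKM}
G.~Huang, S.~Kuksin, and A.~Maiocchi.
Time-averaging for weakly nonlinear CGL equations with arbitrary potentials.
arXiv:1411.2143, 2014.

\bibitem{KSK}
A.~Komech, H.~Spohn, and M.~Kunze.
Long-time asymptotics for a classical particle interacting with a scalar wave field.
\emph{Comm. Partial Differential Equations}, 22:307--335, 1997.

\bibitem{LP}
N.~Leopold and P.~Pickl.
Mean-field limits of particles in interaction with quantized radiation fields.
arXiv:1806.10843, 2018.

\bibitem{SW}
A.~Soffer and M.~I. Weinstein.
Selection of the ground state for nonlinear Schr\"odinger equations.
\emph{Rev. Math. Phys.}, 16:977--1071, 2004.

\end{thebibliography}

\end{document}
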